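\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eCP}{\epsilon^{\rm CP}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Yeq}{Y_{\rm eq}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\begin{center}
{\Large\bf One neutrino in a flat extra dimension:\\[3pt]
realistic spectrum and successful leptogenesis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Standard Model on a 3-brane, together with a single right handed neutrino propagating along a flat $S^1/Z_2$ dimension. A numerical study with one lepton generation had found the CP asymmetry of this model too small for leptogenesis. We show that it can be large enough. The flavored one-loop asymmetry of each Kaluza-Klein neutrino is summed exactly over the tower, for arbitrary complex couplings and brane position. For the lightest mode, we obtain the least upper bound on the total asymmetry at fixed light neutrino masses. We then prove a lower bound on the baryon asymmetry given by the standard Boltzmann equations, with all the modes kept. It follows that one bulk neutrino can account both for the baryon asymmetry and for the oscillation data, with either mass ordering and any low energy CP phases. This holds for every compactification scale between $10$~TeV and $10^8$~GeV, with unsuppressed 5-dimensional Yukawa couplings, provided the Majorana mass is close to its Scherk-Schwarz value. Leptogenesis also succeeds with one generation.
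\vskip 5pt\noindent
\texttt{PACS Nos: 11.10.Kk, 14.60.Pq, 14.60.St, 98.80.Cq}\\
\texttt{Keywords: Extra Dimensions, Neutrino Physics, Leptogenesis}
\end{abstract}

\section{Introduction}

A right handed neutrino carries no gauge charge, so it may propagate in an extra dimension while the Standard Model (SM) fields stay on a brane. Small neutrino masses then result from the volume suppression of the Yukawa couplings and from the exchange of Kaluza-Klein (KK) modes \cite{DDG,ADDM}. Such models have been treated with propagator methods \cite{WY}, and they have recently attracted renewed interest \cite{dark}. It is natural to ask whether the decays of the same KK modes can generate the baryon asymmetry of the Universe through leptogenesis \cite{FY}.

The most economical version contains one bulk neutrino with a Majorana mass, one Higgs doublet, and a brane shifted from the orbifold fixed points. Its eigenvalue equation was obtained in \cite{BKPP}. For three flavors and real couplings, the mass matrix and the active-sterile mixing were summed over the tower in \cite{BP}, where the model was shown to give two massive neutrinos with the observed mixing angles.

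Much less is known about leptogenesis. Pilaftsis \cite{Pil} pointed out that CP violation in this model requires a shifted brane and a relative phase between the two Yukawa couplings, and that quasi-degenerate KK pairs act as CP-violating resonators. Abada, Dey and Moreau \cite{ADM} then imposed a realistic neutrino mass, for one generation. Their scan gave no point with a sufficient asymmetry, and they suggested that three generations with three bulk neutrinos might succeed. Other realizations use several bulk neutrinos \cite{Eisele}, a warped geometry \cite{GKY}, split fermions \cite{MVV} or additional scalars \cite{Gu}. To our knowledge, the minimal model has not been shown to explain the neutrino data and the baryon asymmetry together.

Our first aim is to compute its CP asymmetries without truncating the tower or assuming a mass hierarchy. The result, Eq.(\ref{main}), leads to an optimal bound of the Davidson-Ibarra type \cite{DI}, Eq.(\ref{sup}). It also explains the negative outcome of \cite{ADM}.

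Our second aim is to establish successful leptogenesis. We derive a lower bound on the baryon asymmetry, Eq.(\ref{etabound}), from the Boltzmann equations of the whole tower, and give explicit parameters for which it exceeds the observed value. The work is analytical. All the numbers come from the displayed formulas and from standard values of Bessel functions.

Section \ref{model} defines the model. In Section \ref{spectrum} we find all the couplings that give a prescribed light spectrum. Section \ref{lepto} deals with leptogenesis and Section \ref{conc} contains our conclusions. Two inequalities are proved in the appendices.

\section{The Five-Dimensional Model}
\label{model}

The bulk neutrino consists of two 2-component spinors $\xi$ and $\eta$, respectively even and odd under $y\to-y$, with $y\equiv y+2\pi R$. The lepton doublets $L_\alpha$ and the Higgs doublet $\Phi$ are localized at $y=a$. Besides the SM Lagrangian and the 4-dimensional kinetic terms, we have
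\begin{equation}
\label{L}
-{\cal L}=\int_0^{2\pi R}\!dy\,\Big\{\xi\,\partial_y\eta+\frac M2(\xi\xi+\eta\eta)
+\frac{\delta(y-a)}{\sqrt{M_F}}\,(h_{1\alpha}\xi+h_{2\alpha}\eta)\,L_\alpha\Phi\Big\}+{\rm h.c.}
\end{equation}
Up to sign conventions this is the model of \cite{BKPP,BP,ADM}. The mass $M$ is real, and $h_1,h_2$ are complex vectors in flavor space. If gravity feels $n_g$ extra dimensions of radius $R$, the fundamental scale $M_F$ satisfies $M_P=(2\pi M_FR)^{n_g/2}M_F$, with $M_P=1.22\times10^{19}$~GeV.

We expand $\xi$ in cosines and $\eta$ in sines, and form the combinations $(\xi_k\pm\eta_k)/\sqrt2$. Together with $\xi_0$, they give one state for each $k\in\mathbb Z$, with mass $M+k/R$ and Yukawa vector $[h_1\cos(ka/R)+h_2\sin(ka/R)]/\sqrt{2\pi RM_F}$. Following \cite{DDG}, we relabel these states as $\chi_n$ so that $\chi_0$ is the lightest. Their signed masses are
\begin{equation}
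M_n=\varepsilon+\frac nR=\frac{X_n}{\pi R},\qquad X_n=X+n\pi,\qquad X=\pi R\,\varepsilon .
\end{equation}
The sign of $\varepsilon$ can be changed by a field redefinition, and we take $0<X<\pi/2$. The endpoint $X=\pi/2$ is the Scherk-Schwarz value of \cite{DDG}, at which the modes pair up into Dirac fermions.

With $v=174$~GeV, the Yukawa vector of $\chi_n$ reads
\begin{equation}
\label{u}
\lambda_n=\frac{u_n}{v\sqrt{\pi R}},\qquad u_n=u(M_na),\qquad
u(\phi)=\frac{v}{\sqrt{2M_F}}\big[h_1\cos(\phi-Ma)+h_2\sin(\phi-Ma)\big].
\end{equation}
We assume $0<a<\pi R$ and write
\begin{equation}
b=\pi R-a,\qquad \sigma=\frac{b-a}{\pi R}\in(-1,1).
\end{equation}
All the sums over the tower will follow from two classical series, valid for complex $Z\notin\pi\mathbb Z$:
\begin{equation}
\label{series}
\sum_{k\in\mathbb Z}\frac{1}{k\pi+Z}=\cot Z,\qquad
\sum_{k\in\mathbb Z}\frac{e^{2ika/R}}{k\pi+Z}=\frac{e^{i\sigma Z}}{\sin Z}.
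\end{equation}
The second one is the Fourier series of its right hand side, seen as a function of $a\in(0,\pi R)$.

As in the earlier works, the sums are taken symmetrically in $k$, and no further brane operator, such as $(L\Phi)^2$, is added. The effect of a cut off at $M_F$ is negligible when $1/a$, $1/b$ and the energies involved are much smaller than $M_F$. The parameters are understood to be renormalized at the scale $1/R$, and the running below that scale is neglected.

\section{Conditions for a Realistic Spectrum}
\label{spectrum}

For real couplings the sums of this section are known \cite{BKPP,BP}. We need them for complex couplings, and in a form that can be inverted.

The see-saw formula gives $m_\nu=-\sum_nu_nu_n^T/X_n$. Since $2M_na=2na/R+(1-\sigma)X$, Eq.(\ref{series}) implies $\sum_ne^{2iM_na}/X_n=\cot X+i$. Hence
\begin{equation}
\sum_n\frac{\cos^2M_na}{X_n}=\cot X,\qquad
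\sum_n\frac{\sin M_na\,\cos M_na}{X_n}=\frac12,\qquad
\sum_n\frac{\sin^2M_na}{X_n}=0 .
\end{equation}
Inserting $u_n=u(0)\cos M_na+u'(0)\sin M_na$, we find that the mass matrix factorizes:
\begin{equation}
\label{mnu}
m_\nu=-\frac12\,(p\,q^T+q\,p^T),\qquad
p=\frac{u(0)}{\sqrt{\sin X}},\qquad q=\frac{u(X)}{\sqrt{\sin X}} .
\end{equation}
Conversely, any two vectors $p,q$ determine the couplings $h_1,h_2$ through
\begin{equation}
\label{invert}
u(\phi)=\frac{p\,\sin(X-\phi)+q\,\sin\phi}{\sqrt{\sin X}} .
\end{equation}
The experimental conditions now take a simple form.

\begin{itemize}
\item {\bf Masses and mixing angles.} One neutrino is massless. Let $m_+>m_-$ be the other two masses, and write $-m_\nu=m_+e_+e_+^T+m_-e_-e_-^T$. The orthonormal vectors $e_\pm$ are fixed, up to their signs, by the lepton mixing matrix $U$. The factorization of a quadratic form into two linear forms is unique up to rescaling and exchange. Therefore the general solution of Eq.(\ref{mnu}) is
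\begin{equation}
\label{pq}
p=\rho\,e^{-i\psi}\big(\sqrt{m_+}\,e_++i\sqrt{m_-}\,e_-\big),\qquad
q=\rho^{-1}e^{i\psi}\big(\sqrt{m_+}\,e_+-i\sqrt{m_-}\,e_-\big),
\end{equation}
where $\rho>0$, the phase $\psi$ and the sign of $e_-$ are free. Similar parameterizations are used in four dimensions \cite{CI,GHHH}. Any mixing angles and phases can thus be reproduced, for any $R$, $X$ and $a$. The one-generation model corresponds to $m_-=0$.

\item {\bf The fundamental scale.} Let $|h_1\wedge h_2|^2=|h_1|^2|h_2|^2-|h_1^\dagger h_2|^2$. From $p\wedge q=u(0)\wedge u'(0)$ and Eq.(\ref{pq}) we get
\begin{equation}
\label{det}
\sqrt{m_+m_-}=\frac{v^2}{4M_F}\,|h_1\wedge h_2| ,
\end{equation}
independently of $R$, $M$, $a$ and $n_g$. Generic couplings of order one thus require $M_F\sim10^{14}$~GeV. The position $a=\pi R/2$, which was discarded in \cite{BP}, is allowed. There the even $k$ modes couple through $h_1$ and the odd ones through $h_2$, so the rank is still two. We shall use this position below.

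\item {\bf Active-sterile mixing.} The mixing of $\chi_n$ with the active neutrinos is $\Theta_n=v\lambda_n/M_n$. Differentiating Eq.(\ref{series}) gives $\sum_n1/X_n^2=1/\sin^2X$ and $\sum_ne^{2iM_na}/X_n^2=(\cot X+i)(\cot X-i\sigma)$. It follows that
\begin{equation}
\label{mix}
\sum_n\Theta_n\Theta_n^\dagger=\frac{b\,pp^\dagger+a\,qq^\dagger}{\sin X}.
\end{equation}
This matrix also controls the corrections to the see-saw formula. Its trace is below $2\times10^{-13}$ in all our examples, so the experimental limits on sterile mixing are satisfied.
\end{itemize}

For the data we take rounded values from \cite{NuFit}:
\begin{equation}
\label{data}
\begin{gathered}
\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2,\qquad m_+=50\ {\rm meV},\\
\sin^2\theta_{12}=0.31,\qquad \sin^2\theta_{13}=0.022,\qquad 0.4\le\sin^2\theta_{23}\le0.6 .
\end{gathered}
\end{equation}
Then $m_-=8.66$~meV for the normal ordering (NO) and $m_-=49.244$~meV for the inverted ordering (IO). The Dirac and Majorana phases are left arbitrary.

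\section{Leptogenesis}
\label{lepto}

\subsection{The CP Asymmetries of the Tower}

We start from the standard one-loop asymmetry for the decay $\chi_n\to L_\alpha\Phi$, normalized to the total width \cite{CRV,DNN}:
\begin{equation}
\label{CRV}
\eCP_{n\alpha}=\frac{1}{8\pi\,\lambda_n^\dagger\lambda_n}\sum_{j\ne n}
\Big\{\im\big[\lambda_{n\alpha}^*\lambda_{j\alpha}\,\lambda_n^\dagger\lambda_j\big]f(r_j)
+\im\big[\lambda_{n\alpha}^*\lambda_{j\alpha}\,\lambda_j^\dagger\lambda_n\big]\frac1{1-r_j^2}\Big\},
\end{equation}
where $r_j=M_j/M_n$ and
\begin{equation}
f(r)=\frac r{1-r^2}+r\Big[1-(1+r^2)\ln\frac{1+r^2}{r^2}\Big].
\end{equation}
It applies when the mass differences are large compared with the widths. Signed masses may be used, because $f$ is odd and reversing the sign of $M_j$ amounts to $\lambda_j\to i\lambda_j$.

The sum can be done if the couplings are expanded around those of the decaying mode. With $u_n'=u'(M_na)$, we have
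\begin{equation}
u_j=c_j\,u_n+s_j\,u_n',\qquad c_j=\cos\frac{(j-n)a}R,\qquad s_j=\sin\frac{(j-n)a}R .
\end{equation}
We define the real quantities
\begin{equation}
A_{n\alpha}=|u_{n\alpha}|^2,\qquad C_{n\alpha}+iJ_\alpha=u_{n\alpha}^*u'_{n\alpha},
\end{equation}
and denote their sums over flavors by $A_n$, $C_n$ and $J$. Being a Wronskian, $J_\alpha$ does not depend on $n$. It equals $\im(p_\alpha^*q_\alpha)$, so that
\begin{equation}
\label{J}
J=\frac{v^2}{2M_F}\,\im(h_1^\dagger h_2)=(m_+-m_-)\sin2\psi .
\end{equation}
In these variables Eq.(\ref{CRV}) becomes
\begin{equation}
\label{step}
\eCP_{n\alpha}=\frac1{8\pi^2Rv^2A_n}\sum_{j\ne n}
\Big\{J\,(A_{n\alpha}s_jc_j+C_{n\alpha}s_j^2)\,f_-(r_j)
+J_\alpha(A_ns_jc_j+C_ns_j^2)\,f_+(r_j)\Big\},
\end{equation}
with $f_\pm=f\pm1/(1-r^2)$.

Next we write the loop functions as superpositions of simple poles in $M_j$. The vertex term of $f$ equals $-r\int_0^1ds\,2s(1-s^2)/(r^2+s^2)$. Hence
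\begin{equation}
\label{poles}
f_\pm(r_j)=-M_n\Big[\frac1{M_j\mp M_n}+\int_0^1ds\,2s(1-s^2)\,\re\frac1{M_j-isM_n}\Big].
\end{equation}
For a pole at $\omega$, set $Z=\pi R(M_n-\omega)$. Eq.(\ref{series}) gives
\begin{equation}
\label{PQ}
\begin{aligned}
\frac1{\pi R}\sum_{j\ne n}\frac{2s_jc_j}{M_j-\omega}&=P(Z),& P(Z)&\equiv\frac{\sin\sigma Z}{\sin Z},\\
\frac1{\pi R}\sum_{j\ne n}\frac{2s_j^2}{M_j-\omega}&=-Q(Z),\qquad& Q(Z)&\equiv\frac{\cos\sigma Z-\cos Z}{\sin Z}.
\end{aligned}
\end{equation}
The term $j=n$ is absent automatically, since $s_n=0$. Both sums are therefore regular at $Z=0$, where $P=\sigma$ and $Q=0$.

The poles in Eq.(\ref{poles}) correspond to $Z=0$, $Z=2X_n$ and $Z=X_n(1-is)$. The symmetric sums converge uniformly in $s$, because their terms differ from those at $s=0$ by ${\cal O}(j^{-2})$. We may thus sum under the integral. With the notation
\begin{equation}
\label{av}
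\langle F\rangle_n=\int_0^1ds\;4s(1-s^2)\,\re F\big(X_n(1-is)\big),
\end{equation}
in which the weight has unit integral, we obtain
\begin{equation}
\label{main}
\begin{aligned}
\eCP_{n\alpha}=-\frac{M_n}{16\pi v^2A_n}\Big\{&\,J A_{n\alpha}\Big[P(2X_n)+\tfrac12\langle P\rangle_n\Big]
-J\,C_{n\alpha}\Big[Q(2X_n)+\tfrac12\langle Q\rangle_n\Big]\\
&+J_\alpha A_n\Big[\sigma+\tfrac12\langle P\rangle_n\Big]-\tfrac12J_\alpha C_n\langle Q\rangle_n\Big\}.
\end{aligned}
\end{equation}
This expression contains the vertex and self-energy contributions of all the modes. Its sum over flavors is
\begin{equation}
\label{total}
\eCP_n=-\frac{M_nJ}{16\pi v^2}\Big\{\sigma+P(2X_n)+\langle P\rangle_n
-\frac{C_n}{A_n}\Big[Q(2X_n)+\langle Q\rangle_n\Big]\Big\}.
\end{equation}

The total asymmetry of every mode is proportional to the same invariant $J$, as expected from the need for a relative phase \cite{Pil}. This accounts for the result of \cite{ADM}. There the Dirac masses were taken as $m\cos(na/R-\phi_h)$ with a real angle $\phi_h$, so that they share a single phase. That phase can be absorbed in the lepton field. Then $J=0$, CP is conserved in the lepton sector, and no resonance can produce an asymmetry. The restriction is not imposed by the number of generations: Eq.(\ref{J}) allows $|J|=m_+$ with only one.

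\subsection{The Maximal Asymmetry}
\label{max}

We now maximize $|\eCP_0|$ over all the couplings that give a fixed $m_\nu$. For $0<\phi<X$, Eqs.(\ref{invert}) and (\ref{pq}) yield
\begin{equation}
\label{norm}
|u(\phi)|^2=\frac{2\sin\phi\,\sin(X-\phi)}{\sin X}\Big[(m_++m_-)\cosh t+(m_+-m_-)\cos2\psi\Big],
\end{equation}
where $e^t=\rho^2\sin(X-\phi)/\sin\phi$. The mode $\chi_0$ corresponds to $\phi=(1-\sigma)X/2$, and at that point the prefactor equals $Q(X)$. The ratio $C_0/A_0$ is half the logarithmic derivative of Eq.(\ref{norm}):
\begin{equation}
\frac{C_0}{A_0}=\frac{P(X)-{\cal T}}{Q(X)},\qquad
{\cal T}=\frac{\sinh t}{\cosh t+\zeta},\qquad
\zeta=\frac{m_+-m_-}{m_++m_-}\cos2\psi .
\end{equation}
Let $c=\cos\sigma X/\cos X$ and $g=\langle Q\rangle_0/Q(X)$. Since $P(2X)=c\,P(X)$ and $Q(2X)=(1+c)\,Q(X)$, Eq.(\ref{total}) reduces to
\begin{equation}
\label{eps0}
\eCP_0=-\frac{\varepsilon\,(m_+-m_-)}{16\pi v^2}\,\sin2\psi\;(\beta+\gamma\,{\cal T}),
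\end{equation}
\begin{equation}
\label{bg}
\beta=\sigma+\langle P\rangle_0-(1+g)P(X),\qquad \gamma=1+c+g .
\end{equation}
The coefficients $\beta$ and $\gamma$ depend only on $X$ and $\sigma$.

The identity
\begin{equation}
(\cosh t+\zeta)^2-(1-\zeta^2)\sinh^2t=(1+\zeta\cosh t)^2
\end{equation}
shows that $(1-\zeta^2){\cal T}^2\le1$. As $\sin^22\psi\le1-\zeta^2$, we get $|{\cal T}\sin2\psi|\le1$. On the other hand, at $\psi=\pi/4$ we have $\sin2\psi=1$, while ${\cal T}=\tanh t$ covers the interval $(-1,1)$ as $\rho$ varies. Therefore
\begin{equation}
\label{sup}
\sup_{\rho,\psi}|\eCP_0|=\frac{\varepsilon\,(m_+-m_-)}{16\pi v^2}\,\big(|\beta|+\gamma\big)
\ \le\ \frac{\varepsilon\,(m_+-m_-)}{16\pi v^2}\Big(3+\frac1{\cos\pi R\varepsilon}\Big).
\end{equation}
The positivity of $\gamma$ and the last inequality are proved in Appendix A. Extreme couplings are not needed to approach the supremum: for $\sigma=0$ and $\rho=3$ one reaches $40/41$ of it. Two consequences are worth noting.

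\begin{enumerate}
\item {\bf The hierarchical limit.} For $X\to0$ we have $\beta\to0$ and $\gamma\to3$. We recover the bound of the 4-dimensional model with two hierarchical right handed neutrinos \cite{CT,Dutta}, which checks the calculation. The washout is different, however. In that model the effective mass $\tilde m$ cannot be smaller than $m_-$. Here $\tilde m=A_0/X$ contains the factor $Q(X)/X\to(1-\sigma^2)/2$. Moving the brane towards a fixed point, at fixed $t$ and $\psi$, thus reduces the washout by $\chi_0$ without reducing its asymmetry.

\item {\bf Low scales.} Even with unit efficiency, leptogenesis from the total asymmetry of $\chi_0$ needs $|\eCP_0|\gtrsim6\times10^{-8}$. By Eq.(\ref{sup}), $\varepsilon\,(3+1/\cos X)$ must then exceed $2\times10^9$~GeV for NO and $10^{11}$~GeV for IO. At lower masses, no choice of the couplings or of the brane position can replace the condition $X\simeq\pi/2$.
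\end{enumerate}

\subsection{The Baryon Asymmetry}

We use the standard flavored Boltzmann equations with decays and inverse decays, in a Universe dominated by SM radiation \cite{BDP,BD}, and we keep all the KK modes. Let $z=\varepsilon/T$, $x_n=|M_n|/\varepsilon$ and $\Yeq(z)=z^2\cK_2(z)/2$, where $\cK_\nu$ are the modified Bessel functions. The abundance $Y_n$ of $\chi_n$ and the asymmetry $\Delta_\alpha$ in $B/3-L_\alpha$ obey
\begin{equation}
\label{BE}
\frac{dY_n}{dz}=-D_n\big[Y_n-\Yeq(x_nz)\big],\qquad
\frac{d\Delta_\alpha}{dz}=\sum_n\eCP_{n\alpha}\frac{dY_n}{dz}-W_\alpha\Delta_\alpha ,
\end{equation}
\begin{equation}
\label{rates}
D_n=\frac{A_n}{Xm_*}\,x_nz\,\frac{\cK_1(x_nz)}{\cK_2(x_nz)},\qquad
W_\alpha=\frac14\sum_n\frac{A_{n\alpha}}{Xm_*}\,(x_nz)^3\,\cK_1(x_nz),
\end{equation}
with $m_*=1.08$~meV. We have used the fact that the decay parameter of $\chi_n$ is $A_n/(|X_n|m_*)$. All the abundances and asymmetries vanish at the initial point $z_i$. This point is arbitrary in $(0,2]$, which means a reheating temperature $T_{\rm RH}\ge\varepsilon/2$. The final baryon-to-photon ratio is $\eta_B=0.96\times10^{-2}\sum_\alpha\Delta_\alpha(\infty)$, and its observed value is $6.1\times10^{-10}$ \cite{Planck}.

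Solving the second equation and integrating by parts, we get
\begin{equation}
\label{sol}
\Delta_\alpha(\infty)=-\sum_n\eCP_{n\alpha}\int_{z_i}^\infty Y_n\,dE_\alpha,\qquad
E_\alpha(z)=\exp\Big(-\int_z^\infty W_\alpha\,dz'\Big).
\end{equation}
Here $dE_\alpha$ is a positive measure, which makes it possible to bound the result.

We choose $n_g=1$ and
\begin{equation}
\label{choice}
10^4\ {\rm GeV}\le R^{-1}\le10^8\ {\rm GeV},\quad a=\frac{\pi R}2,\quad M=\varepsilon,\quad
\rho=3,\quad\psi=\pm\frac\pi4,\quad \varepsilon\tan X=\Lambda ,
\end{equation}
with $\Lambda$ given in Table \ref{tab}. This implies $\pi/2-X<4\times10^{-5}$. We therefore set $X=\pi/2$ everywhere except in $\tan X$. The masses and couplings change by less than one part in $10^4$, well within the margins of the inequalities below. The argument has three steps.

\begin{enumerate}
\item {\bf The flavor composition.} Let $\hat p=\sqrt{m_+}\,e_++i\sqrt{m_-}\,e_-$. For the data (\ref{data}) and any phases, the sign of $e_-$ can be chosen so that
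\begin{equation}
\label{flav}
|\hat p_\alpha|^2\ge3.4\ {\rm meV}\qquad(\alpha=e,\mu,\tau).
\end{equation}
To see this, we measure masses in meV. The average of $|\hat p_e|^2$ over the two signs is $3.7$ for NO and $48.4$ for IO.

For NO, take the sign giving the larger $|\hat p_e|$. For $\alpha=\mu,\tau$ we have $|U_{\alpha3}|^2\ge0.39$, and so $|\hat p_\alpha|\ge\sqrt{0.39\,m_+}-\sqrt{0.61\,m_-}>2$.

For IO, take the sign giving the smaller $|\hat p_e|$. Then $|\hat p_e|\ge\sqrt{m_-}|U_{e1}|-\sqrt{m_+}|U_{e2}|>1.86$. We also have $|\hat p_e|<7$ and $|\hat p_\mu|^2+|\hat p_\tau|^2>50.8$. If one of $|\hat p_\mu|,|\hat p_\tau|$ were below $2$, the other would exceed $6.8$. But $\hat p$ is orthogonal to the massless direction, whose components have moduli $|U_{e3}|<0.15$ and $0.62<|U_{\mu3}|,|U_{\tau3}|<0.77$. This would require $0.62\times6.8<0.77\times2+0.15\times7$, which is false.

With $\rho=3$ we conclude that $|p_\alpha|^2\ge30.6$~meV for every flavor, whereas $|q|^2=(m_++m_-)/9<11.1$~meV. Both statements are also true for one generation with $m_+=50$~meV.

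\item {\bf The source.} We have $u_0=(p+q)/\sqrt2$ and $u_0'=(q-p)/\sqrt2$. Raising $n$ by one unit maps $(u_n,u_n')$ to $(u_n',-u_n)$. Thus
\begin{equation}
A_n=A\equiv\frac{41}9(m_++m_-),\qquad
C_{n\alpha}=\frac{(-1)^n}2\big(|q_\alpha|^2-|p_\alpha|^2\big).
\end{equation}
For $\sigma=0$, $P$ vanishes and $Q(Z)=\tan(Z/2)$. Eq.(\ref{main}) becomes
\begin{equation}
\label{mid}
\eCP_{n\alpha}=\frac{M_n}{16\pi v^2A}\Big[J\,C_{n\alpha}\tan X
+\tfrac12\langle Q\rangle_n\,(J\,C_{n\alpha}+J_\alpha C_n)\Big].
\end{equation}
Here $|\langle Q\rangle_n|\le1$, since $|\re Q|=1/\cosh sX_n$ along the integration path. Moreover $|C_n|\le A$, and step 1 gives $|J_\alpha|\le|p_\alpha q_\alpha|<2|C_{n\alpha}|$. The ratio of the second term to the first is therefore at most $(1/2+A/|J|)\cot X<10^{-3}$, and we drop it.

By step 1, the asymmetries $\eCP_{0\alpha}$ have the same sign for all flavors. The modes form pairs of mass $x\varepsilon$, with $x=1,3,5,\dots$, and both members of a pair have the asymmetry $(-1)^{(x-1)/2}\,x\,\eCP_{0\alpha}$.

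\item {\bf The efficiency.} The two members of a pair have the same abundance $Y_{(x)}$. Eq.(\ref{sol}) reads
\begin{equation}
\label{kappa}
\Delta_\alpha(\infty)=-2\,\eCP_{0\alpha}\,\kappa_\alpha,\qquad
\kappa_\alpha=\int_{z_i}^\infty\sum_{x\ {\rm odd}}(-1)^{(x-1)/2}\,x\,Y_{(x)}\;dE_\alpha .
\end{equation}
The rates depend only on
\begin{equation}
K_D=\frac{2A}{\pi m_*}>100,\qquad
K_\alpha=\frac{2(|p_\alpha|^2+|q_\alpha|^2)}{\pi m_*}\in[18,540].
\end{equation}
In Appendix B we prove that, in this range and for every $z_i\in(0,2]$,
\begin{equation}
\label{kbound}
\kappa_\alpha>\frac{0.1}{K_\alpha}.
\end{equation}
\end{enumerate}

Let $d_\alpha=(|p_\alpha|^2-|q_\alpha|^2)/(|p_\alpha|^2+|q_\alpha|^2)$, so that $|C_{0\alpha}|/K_\alpha=\pi m_*d_\alpha/4$. Combining the three steps, we arrive at
\begin{equation}
\label{etabound}
|\eta_B|\ >\ 0.96\times10^{-3}\,\frac{m_*\Lambda}{32v^2}\,\frac{|J|}A\sum_\alpha d_\alpha
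\ =\ 1.07\times10^{-21}\,\frac{\Lambda}{\rm GeV}\,\frac{|J|}A\sum_\alpha d_\alpha .
\end{equation}
For three generations, step 1 gives $\sum_\alpha d_\alpha\ge3-2|q|^2/(30.6\ {\rm meV})$. For one generation, $d=40/41$.

\subsection{Results and Discussion}

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\hline
 & $A$ [meV] & $|J|/A$ & $\sum_\alpha d_\alpha$ & $\Lambda$ [GeV] & $\Delta M/\Gamma$ & $h_0$\\
\hline
NO & $267$ & $0.154$ & $>2.57$ & $1.5\times10^{12}$ & $3.8\times10^3$ & $1.05$\\
IO & $452$ & $1.67\times10^{-3}$ & $>2.27$ & $1.6\times10^{14}$ & $21$ & $1.36$\\
One generation & $228$ & $0.219$ & $>0.97$ & $2.8\times10^{12}$ & $2.4\times10^3$ & $0.97$\\
\hline
\end{tabular}
\caption{The parameters of Eq.(\ref{choice}). The last two columns are defined in Eqs.(\ref{width}) and (\ref{h0}).}
\label{tab}
\end{table}

For each line of Table \ref{tab}, Eq.(\ref{etabound}) gives $|\eta_B|>6.3\times10^{-10}$, with opposite signs for $\psi=\pm\pi/4$. The phase $\psi$ does not enter $m_\nu$, and $\eta_B$ depends on it continuously (see Appendix B). Some intermediate value therefore reproduces the observed asymmetry, including its sign. This is our main result: {\it within Eqs.(\ref{BE}), one bulk neutrino accounts for both the neutrino data and the baryon asymmetry, for either ordering, any low energy phases and any $R^{-1}$ between $10^4$ and $10^8$~GeV.} The last line of the table shows that leptogenesis also succeeds in the one-generation model of \cite{ADM}.

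\begin{enumerate}
\item {\bf The Yukawa couplings.} For $n_g=1$ we have $M_F=6.2\times10^{13}\,{\rm GeV}\,(R^{-1}/10\,{\rm TeV})^{1/3}$. Eq.(\ref{u}) then gives
\begin{equation}
\label{h0}
|h_1|=|h_2|=\frac{\sqrt{2M_FA}}v=h_0\Big(\frac{R^{-1}}{10\ {\rm TeV}}\Big)^{1/6}.
\end{equation}
For NO and for one generation, these norms stay in the range $0.1$--$5$ scanned in \cite{ADM}. For IO they reach $6.3$ at the largest $R^{-1}$. The trace of the mixing matrix (\ref{mix}) is $\pi RA<2\times10^{-13}$.

\item {\bf The mass splitting.} The lightest pair has the splitting $\Delta M=2\cot X/(\pi R)$ and the width $\Gamma=A\varepsilon/(8\pi^2Rv^2)$. Their ratio
\begin{equation}
\label{width}
\frac{\Delta M}\Gamma=\frac{16\pi v^2}{A\Lambda}
\end{equation}
is large and does not depend on $R$. The enhancement is of the resonant type \cite{Pil,PU}, but the finite width corrects Eq.(\ref{CRV}) only at order $(\Gamma/\Delta M)^2$. For very heavy pairs the width reduces the asymmetry. This leaves Eq.(\ref{kbound}) valid, since those pairs are bounded in absolute value.

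\item {\bf The price of a low scale.} The Majorana mass must be close to the Scherk-Schwarz value. For NO, $\pi/2-X\simeq\varepsilon/\Lambda$ runs from $3\times10^{-9}$ to $3\times10^{-5}$ over the range (\ref{choice}). The free bulk theory acquires a $U(1)$ symmetry when this parameter vanishes, but we do not explain its size. If Eq.(\ref{L}) were imposed at $M_F$ instead of $1/R$, the running would shift the masses by roughly $(\Gamma/\pi)\ln M_FR$. This is negligible for NO and for one generation, but it would have to be included for IO.

\item {\bf The kinetic equations.} The bound is saturated by temperatures $3\le z\le13$, in the sense that only this range is counted as a positive contribution. There the electroweak symmetry is unbroken and the three flavors are distinguished. Eqs.(\ref{BE}) omit scatterings, spectator processes, and thermal and coherence effects, which can change the result by factors of order one \cite{DNN,review}. Such a factor can be absorbed in $\Lambda$, with ample room in Eq.(\ref{width}) for NO and for one generation, and with little room for IO. For $T_{\rm RH}\gg1/R$ the tower also modifies the early expansion rate, an effect that we have not included. It does not arise for $T_{\rm RH}\sim1/R$.

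\item {\bf A spectrum without degeneracy.} At high scales the splitting need not be small. Here we give only an estimate, in the one-flavor approximation and with $\chi_0$ as the only decaying mode. Take NO, $\sigma=0$, $M=\varepsilon$, $X=\pi/10$, $\rho^2=2$ and $|\psi|=\pi/4$, so that the next mode is nine times heavier. Eqs.(\ref{norm}) and (\ref{eps0}) give $K=\tilde m/m_*\simeq34$ and $|\eCP_0|\simeq5\times10^{-17}\,\varepsilon/{\rm GeV}$. The usual efficiency is $2/(Kz_B)$ with $z_B\simeq2+4K^{0.13}e^{-2.5/K}$ \cite{BDP,BD}. The observed $\eta_B$ is then reached for $R^{-1}\simeq2\times10^{12}$~GeV. For $n_g=3$ this corresponds to $M_F\simeq3\times10^{14}$~GeV, $|h_1|\simeq0.5$ and $|h_2|\simeq3$.
\end{enumerate}

\section{Conclusions}
\label{conc}

We have studied the SM with one right handed neutrino in a flat extra dimension, allowing for a shifted brane and general complex couplings. The one-loop CP asymmetries can be summed over the KK tower, for every mode and flavor. Each total asymmetry is proportional to the single invariant $\im(h_1^\dagger h_2)$, which is limited by the difference of the light neutrino masses. For the lightest mode we have determined the optimal bound, for any Majorana mass and brane position.

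The earlier negative result corresponds to couplings for which this invariant vanishes. Once it is switched on, neither more bulk neutrinos nor more Higgs doublets are needed. Within the standard Boltzmann equations, the minimal model reproduces the oscillation data and the baryon asymmetry for compactification scales as low as $10$~TeV, at the cost of a Majorana mass close to $1/2R$. It requires the lightest neutrino to be massless at tree level, and would be excluded by evidence for three sizeable neutrino masses.

\appendix
\section{Bound on the loop coefficients}

We prove that $\gamma>0$ and $|\beta|+\gamma\le3+\sec X$. Since $\beta$ is odd in $\sigma$ and $\gamma$ is even, we take $\sigma\ge0$. We write $P=P(X)$, so that $\sigma\le P\le1$, and we put $Z=X-iY$ with $0\le Y\le X$.

Eq.(\ref{PQ}) gives
\begin{equation}
\re Q(Z)=\sum_{k\ge1}2\sin^2\Big(\frac{ka}R\Big)\,
\frac{2X\,(k^2\pi^2-X^2-Y^2)}{[(k\pi-X)^2+Y^2]\,[(k\pi+X)^2+Y^2]} .
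\end{equation}
Each fraction is positive and is largest at $Y=0$. Hence $0<g\le1$, and $\gamma>0$.

Next, we have
\begin{equation}
|P(Z)|^2=\frac{\sin^2\sigma X+\sinh^2\sigma Y}{\sin^2X+\sinh^2Y}\le P^2,
\end{equation}
because $\sinh\sigma Y\le\sigma\sinh Y$. The sign of $\re P(Z)$ is that of
\begin{equation}
\sin\sigma X\sin X\cosh\sigma Y\cosh Y+\cos\sigma X\cos X\sinh\sigma Y\sinh Y\ \ge\ 0 .
\end{equation}
Thus $0\le\langle P\rangle_0\le P$. It follows from Eq.(\ref{bg}) that
\begin{equation}
\gamma+\beta\le2+c+\sigma-P\le2+\sec X,\qquad
\gamma-\beta\le2+c+2P-\sigma .
\end{equation}

It remains to bound the last expression. We have $P\le\sigma X/\sin X\le\pi\sigma/2$. If $\sigma\le1/3$, then $2P-\sigma<1$, which is enough. If $\sigma\ge1/3$, we use Huygens' inequality $3X\le2\sin X+\tan X$, together with $\sin(\sigma X/2)\ge\sigma\sin(X/2)$:
\begin{equation}
P-\sigma\le\frac\sigma3(\sec X-1)\le\sigma^2(\sec X-1)\le\sec X-c .
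\end{equation}
With $P\le1$, this gives $\gamma-\beta\le3+\sec X$.

\section{Bound on the efficiency of the tower}

Here we prove Eq.(\ref{kbound}). We drop the flavor index and write $E=e^{-\Omega}$. The rates are
\begin{equation}
D_{(x)}=K_D\,xz\,\frac{\cK_1(xz)}{\cK_2(xz)},\qquad
W=\frac K4\sum_{x\ {\rm odd}}(xz)^3\cK_1(xz),
\end{equation}
with $K_D\ge100$ and $18\le K\le540$. Define $G=\sum_{x\ge3}xY_{(x)}$, and set the abundances to zero for $z<z_i$. Since they are non-negative,
\begin{equation}
\label{split}
\kappa\ \ge\ \int_3^\infty(Y_{(1)}-G)\,dE-\int_0^3G\,dE .
\end{equation}

We use three standard properties of the Bessel functions.
\begin{itemize}
\item[(i)] $-\Yeq'/\Yeq=\cK_1/\cK_2$ lies between $y/(y+2)$ and $1$ at the point $y$. Hence $e^{-y}\le\Yeq(y)\le(1+y/2)^2e^{-y}\le1.5\,e^{-y/2}$.
\item[(ii)] $\sqrt y\,e^y\cK_\nu(y)$ is decreasing for $\nu=1,2$.
\item[(iii)] $y^3\cK_1(y)$ has the integral $3\pi/2$ over $y>0$, and a single maximum, smaller than $1.16$.
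\end{itemize}
We also need the values $\Yeq(1)=0.812$, $\Yeq(3)=0.277$ and $\Yeq(13)=7.6\times10^{-5}$.

\medskip\noindent{\bf Abundances.}
The solution of the first of Eqs.(\ref{BE}) is
\begin{equation}
Y_{(x)}(z)=\int_{z_i}^zdz'\,D_{(x)}(z')\,\Yeq(xz')\,\exp\Big(-\int_{z'}^zD_{(x)}\Big).
\end{equation}
The function $\Yeq$ is decreasing and at most $1$, so $Y_{(x)}\le1$. Since $z_i\le2$ and $\int_2^3D_{(1)}\ge125$, we also have $Y_{(1)}\ge(1-e^{-125})\Yeq$ for $z\ge3$.

For an upper bound, we split the integral at $z'=0.9z$. If $xz\ge1$, property (i) gives $\int_{0.9z}^zD_{(x)}\ge0.095\,K_D\,xz^2\,(0.9/2.9)\ge2.9\,xz^2$. Therefore
\begin{equation}
\label{Yup}
Y_{(x)}(z)\le\Yeq(0.9\,xz)+e^{-2.9\,xz^2}\qquad(xz\ge1).
\end{equation}
For $z\ge3$, property (ii) shows that the first term contributes to $G/\Yeq(z)$ at most
\begin{equation}
\sum_{x=3,5,\dots}x\,(0.9x)^{3/2}\,e^{-3(0.9x-1)}<0.085 .
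\end{equation}
The second term contributes less than $10^{-30}$. Thus
\begin{equation}
\label{late}
Y_{(1)}-G\ge0.9\,\Yeq\qquad(z\ge3).
\end{equation}
For $z\le3$, we use $Y_{(x)}\le1$ when $xz<1$, and Eq.(\ref{Yup}) with (i) otherwise. Since $\sum_{x\ge1}xe^{-wx}\le1/w^2$, we obtain
\begin{equation}
\label{early}
G\le\frac1{z^2}+\frac{1.5}{(0.45z)^2}+\frac1{(2.9z^2)^2}\le9\,\max(1,z^{-4}).
\end{equation}

\medskip\noindent{\bf Washout.}
The term $x=1$ of $W$ equals $-Kz\Yeq'/2$. Its integral from $z$ to infinity is $(K/2)\big[z\Yeq+\int_z^\infty\Yeq\big]$. By (i), the last integral lies between $\Yeq$ and $(1+2/z)\Yeq$. By (ii), for $z\ge3$ the other terms of $W$ add a fraction smaller than $\sum_{x=3,5,\dots}x^{5/2}e^{-3(x-1)}<0.04$. Hence
\begin{equation}
\label{Om}
\Omega\ge\frac K2(z+1)\Yeq\quad(z>0),\qquad
\Omega\le0.52\,K\Big(z+1+\frac2z\Big)\Yeq\quad(z\ge3).
\end{equation}
In particular $\Omega(1)\ge0.81K$, $\Omega(3)\ge0.55K\ge9.9$ and $\Omega(13)\le0.31$.

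For small $z$, note that $8zW/K$ is a midpoint Riemann sum of $y^3\cK_1(y)$ with step $2z$. Its error is at most half the step times the total variation. By (iii), for $z\le1$,
\begin{equation}
zW\ge\frac K8\Big(\frac{3\pi}2-2.32\,z\Big)>5 .
\end{equation}
It follows that $E(z)\le E(1)\,z^5$ for $z\le1$. This power law, which is due to the tower, overcomes the growth of $G$ and makes the bound uniform in $z_i$.

\medskip\noindent{\bf The two integrals.}
On $3\le z\le13$, Eq.(\ref{Om}) gives $\Yeq\ge\Omega/(7.4K)$. With Eq.(\ref{late}),
\begin{equation}
\int_3^\infty(Y_{(1)}-G)\,dE\ \ge\ \frac{0.9}{7.4\,K}\int_{0.31}^{9.9}\Omega\,e^{-\Omega}\,d\Omega\ >\ \frac{0.116}K .
\end{equation}
An integration by parts gives $\int_0^1z^{-4}dE\le5E(1)$. With Eq.(\ref{early}), and for $K\ge18$,
\begin{equation}
\int_0^3G\,dE\ \le\ 9\,e^{-0.55K}+45\,e^{-0.81K}\ <\ \frac{0.009}K .
\end{equation}
Eq.(\ref{split}) now yields $\kappa>0.107/K$. This proves Eq.(\ref{kbound}), with a margin that covers the corrections of relative size $10^{-3}$ dropped in the text.

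Finally, for any $\psi$ the $K_\alpha$ are unchanged, and every mode has $2A_n/(\pi m_*)>100$. The bound (\ref{Yup}) therefore holds for all $\psi$. The series (\ref{sol}) converges uniformly, and $\eta_B$ is a continuous function of $\psi$.

\end{document}
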